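\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Hilb}[2]{{#2}^{[#1]}}
\newcommand{\Kummer}[2]{{#2}^{[[#1]]}}
\newcommand{\set}[1]{\mathbf{#1}}
\newcommand{\nak}{\mathfrak q}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\vac}{\ket 0}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title[A Monge--Amp\`ere equation for Hilbert schemes]{A Monge--Amp\`ere equation for the
characteristic classes of the Hilbert schemes of points on surfaces}
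\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the matrix coefficients of Nakajima's operators $\nak_k(\pt)$ between two arbitrary
multiplicative characteristic classes of the Hilbert schemes of points on a projective surface.
Their generating series solves a real Monge--Amp\`ere equation, whose right hand side is the
series of the genera of the generalised Kummer varieties.

As an application, we show that the locus of subschemes with a point of multiplicity $2j+1$ in a
generalised Kummer variety has the same characteristic numbers as $(-1)^j$ times an explicit
non-negative combination of products of smaller generalised Kummer varieties. This gives the signs
of the Chern classes and of the monomials in the Chern character on these loci in every dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

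Let $X$ be a smooth projective complex surface, and let $\Hilb n X$ be its Hilbert scheme of $n$
points. The cohomology of all the $\Hilb n X$ is generated from a vacuum $\vac$ by the creation
operators $\nak_k(\alpha)\colon H^*(\Hilb n X) \to H^*(\Hilb{n+k}X)$, where $k \ge 1$ and
$\alpha \in H^*(X)$ (\cite{grojnowski}, \cite{nakajima}). For an abelian surface $A$, we write
$\Kummer n A \subset \Hilb n A$ for the generalised Kummer variety of dimension $2n-2$
(\cite{beauville}).

The cohomology rings are known explicitly for surfaces with numerically trivial canonical class
(\cite{lehn-sorger}) and for the generalised Kummer varieties (\cite{nw:twisted}). It is a separate
problem to locate the Chern classes in these rings. There are universal formulas for them in terms
of the creation operators (\cite{boissiere}, \cite{bnw}). The coefficients that can be seen on the
affine plane, and on non-compact simply connected surfaces, are computed in \cite{bnw}
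and~\cite{nw:noncompact}. The coefficients of monomials in many operators are of a different nature:
already for the total Chern class, they contain the divisor sums $\sigma(n) = \sum_{d \mid n} d$.
This paper gives an equation that governs a doubly infinite family of such numbers.

Let $R$ be a commutative $\set C$-algebra. Let $\phi$ be the multiplicative class that belongs to a
series $f \in 1 + zR[[z]]$. We write $\phi(M)$ for its value on the tangent bundle of a compact
complex manifold $M$, and set
\[
  \phi[M] := \int_M \phi(M), \qquad F_\phi(z) := f(\sqrt{-1}\,z)\,f(-\sqrt{-1}\,z).
\]
For the total Chern class, $F_\phi = 1 + z^2$. Let $\psi$ be a second multiplicative class, and set
$Z_X := \sum_{n \ge 0} (\phi\psi)[\Hilb n X]\, q^n$. We define elements $N_{n+k,n} \in R$ for
$k \ge 1$ by
\begin{equation}
  \label{eq:def}
  \sum_{n \ge 0} q^n \int_{\Hilb{n+k}X} \phi(\Hilb{n+k}X) \cup \nak_k(\pt)\, \psi(\Hilb n X)
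  = (\sqrt{-1})^{k-1}\, Z_X \sum_{n \ge 0} N_{n+k,n}\, q^n.
\end{equation}
The elements $N_{n,n+k}$ are defined in the same way with $\phi$ and $\psi$ exchanged. Finally, set
\[
  S(x,y) := \sum_{m \ne n} \frac{N_{m,n}}{m-n}\, x^m y^n, \qquad
  \theta_x := x \frac{\partial}{\partial x}, \qquad \theta_y := y \frac{\partial}{\partial y}.
\]

Our main result is the following:

\begin{theorem}
  \label{thm:ma}
  The $N_{m,n}$ do not depend on the surface, and they vanish if $m-n$ is even. The series $S$
  satisfies the Monge--Amp\`ere equation
  \begin{equation}
    \label{eq:ma}
    (\theta_x^2 S)(\theta_y^2 S) - (\theta_x\theta_y S)^2
    = - \sum_{n \ge 1} \frac{(\phi\psi)[\Kummer n A]}{n}\, (xy)^n.
  \end{equation}
  The boundary series $\sum_m N_{m,0}\,x^m$ and $\sum_n N_{0,n}\,y^n$ are the compositional inverses
  of $z/F_\phi(z)$ and $z/F_\psi(z)$, respectively. Moreover, $S$ is the only odd power series with
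  these boundary values for which the left hand side of~\eqref{eq:ma} is a series in $xy$.
\end{theorem}

Thus one equation determines all the matrix coefficients and, at the same time, all genera of the
generalised Kummer varieties. The boundary values are those found in~\cite{bnw}. An earlier method
to compute the genera, by Bott's residue formula, is given in~\cite{nw:kummer}.

In the monomial basis, the structure constants of the left hand side of~\eqref{eq:ma} are squares of
determinants. This has a geometric consequence. For $2 \le k \le n$, let $E_k \subset \Kummer n A$ be
the closure of the locus of subschemes that consist of one point of multiplicity $k$ and $n-k$ simple
points. It has codimension $k-1$. As the odd Chern classes of $\Kummer n A$ vanish rationally, only
odd $k$ are of interest to us. For positive integers $n_0, \dots, n_j$, we define rational numbers by
$\omega(n_0) := 1$ and
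\begin{multline*}
  \omega(n_0, \dots, n_j) \\ := \frac12 \sum_{r=0}^{j-1}
  \left(2r + 1 - 2j\, \frac{n_0 + \dots + n_r}{n_0 + \dots + n_j}\right)^{2}
  \omega(n_0, \dots, n_r)\, \omega(n_{r+1}, \dots, n_j).
\end{multline*}
They are visibly non-negative.

\begin{theorem}
  \label{thm:strata}
  Let $j \ge 1$ and $n \ge 2j+1$. For every polynomial $P$ in the Chern classes,
  \begin{multline*}
    (-1)^j \int_{E_{2j+1}} P(\Kummer n A) \\
    = (2j+1)\, n^4 \sum_{n_0 + \dots + n_j = n}
    \frac{\omega(n_0, \dots, n_j)}{(n_0 \cdots n_j)^3}\,
    P\bigl[\Kummer{n_0}A \times \dots \times \Kummer{n_j}A\bigr].
  \end{multline*}
\end{theorem}

By~\cite{osv}, the generalised Kummer varieties are polynomial generators of the ring of rational
cobordism classes with vanishing odd Chern numbers. So some expansion of this shape has to exist.
The content of the Theorem lies in the values of the coefficients and in their common sign.

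\begin{corollary}
  \label{cor:signs}
  Let $j \ge 1$ and $n \ge 2j+1$, and let $2m = 2(n-1-j)$ be the dimension of
  $E_{2j+1} \subset \Kummer n A$.
  \begin{enumerate}
  \item We have $(-1)^j \int_{E_{2j+1}} c_{2m}(\Kummer n A) > 0$.
  \item For every partition $m = m_1 + \dots + m_r$, we have
  \[
    (-1)^{n-1} \int_{E_{2j+1}} \ch_{2m_1}(\Kummer n A) \cdots \ch_{2m_r}(\Kummer n A) > 0.
  \]
  \item Assume that all monomials in the even Chern classes have positive degree on the generalised
  Kummer varieties of dimension at most $2m$. Then, for every partition of $m$,
  \[
    (-1)^{j} \int_{E_{2j+1}} c_{2m_1}(\Kummer n A) \cdots c_{2m_r}(\Kummer n A) > 0.
  \]
  \end{enumerate}
\end{corollary}

For example, the first case of~(1) reads
\[
  \int_{E_3} c_{2n-4}(\Kummer n A) = -\frac{3n^2}{2} \sum_{a+b=n} (a-b)^2\, \sigma(a)\sigma(b).
\]

Our second application is a counterpart to Mishchenko's formula for the logarithm of a genus, with
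the generalised Kummer varieties in place of the projective spaces:

\begin{corollary}
  \label{cor:log}
  The compositional inverse of $z/F_\phi(z)$ is
  \[
    \sum_{j \ge 0} (2j+1)\, x^{2j+1} \sum_{n_0 + \dots + n_j = 2j+1} \omega(n_0, \dots, n_j)
    \prod_{i=0}^{j} \frac{\phi[\Kummer{n_i}A]}{n_i^3}.
  \]
\end{corollary}

\begin{remark}
  It is asked in~\cite{nw:kummer}, and again in~\cite{osv}, whether all Chern numbers of a compact
  hyperk\"ahler manifold are positive. This question motivated our work, and we do not settle it,
  even for the generalised Kummer varieties. The hypothesis in Corollary~\ref{cor:signs}(3) holds
  for $m \le 7$ by the tables in~\cite{nw:kummer}. Equation~\eqref{eq:ma} yields a recursion without
  signs when one of the two classes is trivial, but terms of both signs occur in general.
\end{remark}

The proof of Theorem~\ref{thm:ma} uses several known ideas. Localisation leads to sums over
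partitions weighted by hook lengths, as in~\cite{nekrasov-okounkov}. We encode partitions by Kerov's
interlacing coordinates (\cite{kerov}). Our residues are deformations of the free cumulants
of~\cite{biane}. The equation for the limit shape comes from adding a box, as in Nekrasov's theory
of $qq$-characters (\cite{nekrasov}); the limit shape for the weight $1 + z^2$ is studied
in~\cite{grekov-nekrasov}. For a general weight, we do not solve this equation. Instead, we derive a
linear wave equation from it by cancelling singularities at the branch points, in the manner of
Whitham theory (\cite{krichever}). The classical hodograph transformation then
gives~\eqref{eq:ma}.

\section{The Fock space description}

In this section, we express the $N_{m,n}$ by sums over partitions. We also show that they contain
the characteristic numbers of $\Kummer n A$ and of its strata $E_k$.

Each of the numbers in question is a weighted homogeneous polynomial in the coefficients of the two
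series that define $\phi$ and $\psi$. It is therefore enough to work over the universal coefficient
ring modulo the terms of high weight. Until the proof of Theorem~\ref{thm:ma} is complete, we thus
assume that \emph{both series are polynomials whose non-constant coefficients lie in a nilpotent
ideal $\mathfrak n \subset R$}. Then $F_\phi^{\pm1}$ and $\log F_\phi$ are even polynomials, and the
same holds for $\psi$.

\begin{lemma}
  \label{lem:universal}
  The $N_{m,n}$ do not depend on $X$.
\end{lemma}

\begin{proof}
  For a partition $\lambda$ of length $r$, let $\nak_\lambda(\alpha)$ be the value of
  $\nak_{\lambda_1} \cdots \nak_{\lambda_r}$ on the push-forward of $\alpha$ along the diagonal
  $X \to X^r$. By \cite{boissiere} and~\cite{bnw}, there are polynomials $a_\lambda$ in the canonical
  class and the Euler class $e$, with coefficients independent of $X$, such that
  \[
    \sum_{n \ge 0} \phi(\Hilb n X) = \exp\Bigl(\sum_\lambda \nak_\lambda(a_\lambda)\Bigr)\vac.
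  \]
  Insert this formula, and the one for $\psi$, into the left hand side of~\eqref{eq:def}. By the
  Heisenberg relations, the result is a sum over graphs. The vertices are the operators
  $\nak_\lambda(\cdot)$ together with one marked vertex $\nak_k(\pt)$, and the edges are the
  contractions. A connected component with first Betti number $b$ contributes a constant times the
  integral over $X$ of the product of $e^b$ and the classes at its vertices.

  The components without the marked vertex sum up to the factor $Z_X$. The integrand of the marked
  component contains the class $\pt$. Hence only trees, and only the constant terms of the
  universal polynomials, contribute to it.
\end{proof}

\begin{lemma}
  \label{lem:kummer}
  Let $\psi = 1$. Then $\phi[\Kummer n A] = n^3 N_{n,n-1}$, and for $2 \le k \le n$,
  \[
    \int_{E_k} \phi(\Kummer n A) = (\sqrt{-1})^{k-1}\, n^4\, N_{n,n-k}.
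  \]
\end{lemma}

\begin{proof}
  We take $X = A$. As in~\cite{nw:kummer}, we use the translation map
  $\nu\colon A \times \Kummer n A \to \Hilb n A$, which is \'etale of degree $n^4$. The class
  $\nu^* \phi(\Hilb n A)$ is the pull-back of $\phi(\Kummer n A)$. In particular, $Z_A = 1$.

  The class $\nak_k(\pt)\,1 \in H^*(\Hilb n A)$ is the class of the closure $\Xi$ of the locus of
  subschemes that have multiplicity $k$ at the origin and are reduced elsewhere. The preimage
  $\nu^{-1}(\Xi)$ is reduced. It is the closure of the set of pairs $(a,\xi)$ such that $\xi$ has
  multiplicity $k$ at $-a$ and is reduced elsewhere. Its projection to $\Kummer n A$ has degree $n$
  if $k = 1$, and is birational onto $E_k$ if $k \ge 2$. The projection formula gives both claims.
\end{proof}

Let $\eps$ be an indeterminate. For a partition $\lambda$, we set
\[
  G_\phi(z) := \frac{z}{F_\phi(z)}, \qquad
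  u_\phi(\lambda) := \prod_{h} \frac{1}{G_\phi(\eps h)}, \qquad
  \pi(\lambda) := q^{|\lambda|}\, u_\phi(\lambda)\, u_\psi(\lambda),
\]
where $h$ runs through the hook lengths of $\lambda$. The expectation of a function $O$ on
partitions is
\[
  \langle O \rangle := \frac{\sum_\lambda \pi(\lambda)\, O(\lambda)}{\sum_\lambda \pi(\lambda)}.
\]
Let $\lambda(k)$ be the set of partitions $\mu$ that arise from $\lambda$ by adding a border strip of
size $k$. The height $\hgt(\mu/\lambda)$ of the strip is the number of its rows minus one.

\begin{lemma}
  \label{lem:localisation}
  The series
  \begin{equation}
    \label{eq:local}
    \Bigl\langle \eps \sum_{\mu \in \lambda(k)} (-1)^{\hgt(\mu/\lambda)}\,
    \frac{u_\phi(\mu)}{u_\phi(\lambda)} \Bigr\rangle
  \end{equation}
  lies in $R[\eps][[q]]$. Its value at $\eps = 0$ is $\sum_n N_{n+k,n}\, q^n$.
\end{lemma}

\begin{proof}
  We take $X = \set P^2$ with the action of its two-dimensional torus. Lift $\pt$ to the class of a
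  fixed point with tangent weights $t_1$ and $t_2$. The left hand side of~\eqref{eq:def}, divided by
  $Z_X$, then lifts to a series with coefficients in $R[t_1,t_2]$.

  After localisation, the cohomology of $\coprod_n \Hilb n X$ is a tensor product over the three
  affine charts. The multiplicative classes are tensor products, and $\nak_k(\pt)$ acts on one factor
  only. So the other two charts cancel, and our series equals the corresponding quotient for
  $\set C^2$. Its denominators are products of tangent weights, which allows us to specialise to
  $t_1 = -t_2 = t$. The tangent weights at the fixed point $\lambda$ then become $\pm ht$.

  Set $\eps := \sqrt{-1}\,t$, and let $H_\lambda$ be the product of the hook lengths. The normalised
  fixed point classes $\ket\lambda := [\lambda]/(\eps^{|\lambda|} H_\lambda)$ are orthonormal, and
  \[
    \sum_n \phi(\Hilb n {(\set C^2)}) = \sum_\lambda u_\phi(\lambda) \ket\lambda.
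  \]
  By \cite{vasserot} (see also~\cite{lqw}), the localised cohomology can be identified with the ring
  of symmetric functions such that $[\lambda]$ becomes $t^{|\lambda|} H_\lambda s_\lambda$ and
  $\nak_k(\pt)$ becomes multiplication by $t\,p_k$. (The constant can be checked on the vacuum: the
  punctual Hilbert scheme has the tangent weights $2t, \dots, kt$ at the fixed point $(k)$.) By the
  Murnaghan--Nakayama rule,
  \[
    \nak_k(\pt) \ket\lambda
    = (\sqrt{-1})^{k-1}\, \eps \sum_{\mu \in \lambda(k)} (-1)^{\hgt(\mu/\lambda)} \ket\mu.
  \]
  Hence our series is $(\sqrt{-1})^{k-1}$ times~\eqref{eq:local}. Setting $t = 0$ proves the Lemma.
\end{proof}

\section{The limit shape}

We now evaluate~\eqref{eq:local} at $\eps = 0$. In the sequel, $\Res$ denotes the coefficient of
$z^{-1}$. Rational functions are expanded at infinity, so for them it is the sum of all finite
residues.

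Let $x_i$ be the contents of the boxes that can be added to $\lambda$, and let $y_j$ be the contents
of the boxes that can be removed. Set
\[
  Y_\lambda(z) := \frac{\prod_i (z - \eps x_i)}{\prod_j (z - \eps y_j)}, \qquad
  \cF_{\phi,\lambda}(z) := \frac{\prod_i F_\phi(z - \eps x_i)}{\prod_j F_\phi(z - \eps y_j)}, \qquad
  W_{\phi,\lambda} := \frac{Y_\lambda}{\cF_{\phi,\lambda}}.
\]
We have $Y_\emptyset = z$. If $\mu$ arises from $\lambda$ by adding a box of content $c$, then
\begin{equation}
  \label{eq:addbox}
  Y_\mu(z) = Y_\lambda(z) \left(1 - \frac{\eps^2}{(z - \eps c)^2}\right).
\end{equation}
So we can write $Y_\lambda(z) = z - \sum_{k \ge 0} B_k(\lambda)\, z^{-k-1}$.

For a Laurent series $v$ in $z^{-1}$, possibly with an additional multiple of $\log z$, we define a
polynomial $K_\phi v$ by
\[
  (K_\phi v)(z) := \Res_\zeta \bigl( \log F_\phi(z - \zeta)\, v'(\zeta) \bigr).
\]
Integration by parts shows that $K_\phi$ commutes with $\partial/\partial z$. By definition,
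\[
  \cF_{\phi,\lambda} = \exp(K_\phi \log Y_\lambda).
\]
In particular, $\cF_{\phi,\lambda}^{\pm1}$ is a polynomial in $z$ and the $B_k(\lambda)$ whose
coefficients do not depend on $\lambda$.

The next Lemma is a weighted version of Frobenius's residue formula for the characters of the
symmetric groups at a cycle.

\begin{lemma}
  \label{lem:strip}
  The function $\prod_{l=0}^{k-1} W_{\phi,\lambda}(z + l\eps)^{-1}$ has one simple pole for each
  $\mu \in \lambda(k)$, and no other finite poles. This pole lies at $\eps c$, where $c$ is the
  smallest content in $\mu/\lambda$. The residue there is
  \[
    (-1)^{\hgt(\mu/\lambda)}\, G_\phi(k\eps)\, \frac{u_\phi(\mu)}{u_\phi(\lambda)}.
  \]
\end{lemma}

\begin{proof}
  We omit the index $\phi$. Choose $r$ to be at least $k$ plus the length of $\lambda$, and set
  $I := \{\lambda_i - i \mid 1 \le i \le r\}$. By \cite[I.1, Example~1]{macdonald},
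  \begin{equation}
    \label{eq:hooks}
    u(\lambda)^{-1} = \frac{\prod_{b \in I} \prod_{l=1}^{b+r} G(\eps l)}
    {\prod_{b, b' \in I,\ b > b'} G(\eps(b - b'))}.
  \end{equation}
  Adding a border strip of size $k$ means replacing an element $a \in I$ by $a + k \notin I$. The
  smallest content of the strip is $a+1$. Its height is the number of elements of $I$ strictly
  between $a$ and $a+k$.

  The case $k = 1$ of this description, and its analogue for removing a box, give
  \[
    W_\lambda(z) = G(z + r\eps) \prod_{b \in I} \frac{G(z - \eps(b+1))}{G(z - \eps b)}.
  \]
  The product over $l$ therefore telescopes:
  \[
    \prod_{l=0}^{k-1} W_\lambda(z + l\eps)
    = \prod_{l=0}^{k-1} G(z + (r+l)\eps) \prod_{b \in I}
    \frac{G(z - \eps(b+1))}{G(z - \eps(b+1-k))}.
  \]
  The set $I$ contains $-r, \dots, -r+k-1$, so the zeros of the first product are cancelled. The
  remaining zeros are simple. They lie at $\eps(a+1)$ with $a \in I$ and $a + k \notin I$. As
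  $G'(0) = 1$, the derivative at such a zero is
  \[
    \frac{1}{G(k\eps)} \prod_{l=1}^{k} G(\eps(a+r+l))
    \prod_{b \in I \setminus \{a\}} \frac{G(\eps(a-b))}{G(\eps(a+k-b))}.
  \]
  Since $G$ is odd, \eqref{eq:hooks} shows that this equals
  $(-1)^{\hgt(\mu/\lambda)}\, u(\lambda)/(G(k\eps)\, u(\mu))$.
\end{proof}

From now on, $F$, $K$ and $\cF$ without an index refer to the class $\phi\psi$. Thus
$F = F_\phi F_\psi$ and $K = K_\phi + K_\psi$. We shall work in the ring
\[
  \cL := R[z, z^{-1}][[q]] = \cL_+ \oplus \cL_-, \qquad
  \cL_+ := R[z][[q]], \quad \cL_- := z^{-1} R[z^{-1}][[q]].
\]

\begin{proposition}
  \label{prop:shape}
  There is an odd series $Y = z - \sum_{k \ge 0} b_k z^{-k-1} \in z + q\cL_-$ with the following
  properties:
  \begin{enumerate}
  \item For every polynomial $O \in R[\eps, B_0, B_1, \dots]$, the expectation $\langle O \rangle$
  lies in $R[\eps][[q]]$. Its value at $\eps = 0$ is $O(0, b_0, b_1, \dots)$.
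  \item With $\cF := \exp(K \log Y)$, we have $Y + q\cF/Y \in \cL_+$.
  \end{enumerate}
  The series $Y$ depends only on the product $\phi\psi$.
\end{proposition}

\begin{proof}
  Let $\mu$ arise from $\lambda$ by adding a box of content $c$. By~\eqref{eq:addbox}, the residue of
  $Y_\mu$ at $\eps c$ is $-\eps^2 Y_\lambda'(\eps c)$. Lemma~\ref{lem:strip} for $k = 1$, applied to
  both $\phi$ and $\psi$, gives
  \[
    \frac{\pi(\mu)}{\pi(\lambda)}
    = \frac{q\, F(\eps)\, \cF_\lambda(\eps c)}{\eps^2\, Y_\lambda'(\eps c)^2}.
  \]
  It follows that
  \begin{equation}
    \label{eq:balance}
    \pi(\mu) \Res_{z = \eps c} Y_\mu
    = - q F(\eps)\, \pi(\lambda) \Res_{z = \eps c} \frac{\cF_\lambda}{Y_\lambda}.
  \end{equation}

  Again by~\eqref{eq:addbox}, we have $O(\mu) = O^+(\lambda; \eps c)$ for a polynomial $O^+$ in
  $\eps$, the $B_k$ and one further variable $z$, with $O^+ \equiv O$ modulo $\eps$.
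  Multiply~\eqref{eq:balance} by $(\eps c)^k O(\mu)$ and sum over all pairs $(\lambda, \mu)$. This
  yields
  \begin{equation}
    \label{eq:ds}
    \langle B_k\, O \rangle
    = q F(\eps) \bigl\langle \Res \bigl(z^k\, O^+ \cF_\lambda / Y_\lambda\bigr) \bigr\rangle.
  \end{equation}
  The residue on the right is again a polynomial in $\eps$ and the $B_l$. Every such polynomial is
  the sum of an element of $R[\eps]$ and of multiples of the $B_l$. Induction on the power of $q$
  therefore shows that all expectations lie in $R[\eps][[q]]$.

  Let $\beta_k \in R[B_0, B_1, \dots]$ be the polynomial $\Res(z^k \cF_\lambda/Y_\lambda)$. The system
  \[
    b_k = q\, \beta_k(b_0, b_1, \dots), \qquad k \ge 0,
  \]
  has a unique solution in $qR[[q]]$, which depends only on $F$. For $O \in R[B_0, B_1, \dots]$, set
  $d(O) := \langle O \rangle|_{\eps = 0} - O(b_0, b_1, \dots)$. Then $d(1) = 0$, and
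  $d(B_k O) = q\, d(\beta_k O)$ by~\eqref{eq:ds}. So the values of $d$ are divisible by every power of
  $q$. This proves~(1).

  The system for the $b_k$ says that $z - Y$ is the part of $q\cF/Y$ of negative degree in $z$. By
  induction, the coefficient of each power of $q$ in $Y$ is a Laurent polynomial, and (2) follows.
  Finally, transposing $\lambda$ preserves $\pi(\lambda)$ and multiplies $B_k(\lambda)$ by $(-1)^k$.
  So $b_k = 0$ for odd $k$, which means that $Y$ is odd.
\end{proof}

Set $\cF_\phi := \exp(K_\phi \log Y)$ and $W_\phi := Y/\cF_\phi$, and likewise for $\psi$. Then
$\cF_\phi$ is an even unit of $\cL_+$, and $W_\phi$ is an odd unit of $\cL$ that is congruent to
$G_\phi$ modulo $q$.

\begin{corollary}
  \label{cor:residue}
  For all $k \ge 1$, we have
  \[
    \sum_{n \ge 0} N_{n+k,n}\, q^n = \frac1k \Res W_\phi^{-k}, \qquad
    \sum_{n \ge 0} N_{n,n+k}\, q^n = \frac1k \Res W_\psi^{-k}.
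  \]
  Both series vanish for even $k$. Furthermore,
  \[
    b_0 = \sum_{n \ge 1} \frac{(\phi\psi)[\Kummer n A]}{n^3}\, q^n.
  \]
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem:strip}, the series~\eqref{eq:local} equals
  \[
    \frac{F_\phi(k\eps)}{k}
    \Bigl\langle \Res \prod_{l=0}^{k-1} W_{\phi,\lambda}(z + l\eps)^{-1} \Bigr\rangle.
  \]
  The residue is a polynomial in $\eps$ and the $B_l$. So the first formula follows from
  Lemma~\ref{lem:localisation} and Proposition~\ref{prop:shape}(1). The second one follows by
  symmetry. The residue of an even series is zero.

  By Proposition~\ref{prop:shape}(2), we have $b_0 = q \Res(\cF/Y)$. The pair $(\phi\psi, 1)$ has the
  same series $Y$ as the pair $(\phi, \psi)$. Apply the first formula with $k = 1$ and
  Lemma~\ref{lem:kummer} to this pair.
\end{proof}

\section{The Monge--Amp\`ere equation}

Let $\partial := \partial/\partial z$ and $D := q\, \partial/\partial q$, viewed as derivations of
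$\cL$. Set
\[
  T := D^2 b_0 = \sum_{n \ge 1} \frac{(\phi\psi)[\Kummer n A]}{n}\, q^n.
\]
The following Proposition is the main step. Its point is that the series $F$ enters only
through~$T$.

\begin{proposition}
  \label{prop:wave}
  We have $D^2 \log Y = T\, \partial^2 \log Y$ and $D^2 \log W_\phi = T\, \partial^2 \log W_\phi$.
\end{proposition}

\begin{proof}
  Set
  \[
    P := Y + q\cF/Y, \qquad Q := Y - q\cF/Y, \qquad \eta := \log Y - \tfrac12 \log(q\cF).
  \]
  Only derivatives of $\eta$ will be used. The series $P$ and $Q$ are odd and congruent to $z$ modulo
  $q$. In particular, $Q$ is a unit of $\cL$. By Proposition~\ref{prop:shape}(2), both $P$ and
  $Q^2 = P^2 - 4q\cF$ lie in $\cL_+$.

  Let $d$ be one of the derivations $\partial$ and $D$, and set
  $\ell_d := d \log(q\cF) \in \cL_+$. A direct calculation gives
  \[
    dP = Q\, d\eta + \tfrac12 P \ell_d, \qquad dQ = P\, d\eta + \tfrac12 Q \ell_d.
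  \]
  By the first equation, $\gamma_d := Q\, d\eta$ lies in $\cL_+$. By the second one,
  \begin{equation}
    \label{eq:second}
    d^2 \eta = \frac{d\gamma_d - \frac12 \gamma_d \ell_d}{Q} - \frac{P \gamma_d^2}{Q^3}.
  \end{equation}
  The series $\gamma_D$ is odd. The series $\gamma_\partial$ is even and congruent to $1$ modulo
  $(q, \mathfrak n)$, so it is a unit of $\cL_+$. Hence $\gamma_D^2/\gamma_\partial^2$ lies in
  $R[z^2][[q]]$. Since $Q^2 \equiv z^2$ modulo $q$, we can divide it by $Q^2$ with remainder, order by
  order in $q$. We obtain a series $T' \in R[[q]]$ with
  \[
    \gamma_D^2 - T' \gamma_\partial^2 \in Q^2 \cL_+.
  \]
  By~\eqref{eq:second}, the series $D^2\eta - T' \partial^2 \eta$ lies in $Q^{-1}\cL_+$. It is even
  and $Q$ is odd, so it has the form $zh/Q$ with $h \in \cL_+$.

  Set $v := D^2 \log Y - T' \partial^2 \log Y$, which lies in $\cL_-$. The operator $K$ is
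  $R[[q]]$-linear and commutes with $\partial$ and $D$. As $\log \cF = K \log Y$, we find
  \[
    v - \tfrac12 K v = \frac{z}{Q}\, h.
  \]
  Assume that $v$ is divisible by $q^r$. Then so are $Kv$ and $h$. We have $z/Q \equiv 1$ modulo $q$,
  and $Kv$ and $h$ lie in $\cL_+$. So the coefficient of $q^r$ in $v$ is a polynomial in $z$. As
  $v \in \cL_-$, this coefficient is zero. By induction, $v = 0$.

  We have $\log Y = \log z - b_0 z^{-2} + \cdots$. The coefficient of $z^{-2}$ in the equation
  $v = 0$ thus gives $T' = D^2 b_0 = T$. This proves the first claim. The second one follows by
  applying $1 - K_\phi$.
\end{proof}

The homomorphism of $R[[q]]$-algebras $R[w, w^{-1}][[q]] \to \cL$ with $w \mapsto W_\phi$ is an
isomorphism, because $W_\phi \equiv z$ modulo $(q, \mathfrak n)$. Let $\xi$ be the preimage of $z$.
It is odd in $w$.

\begin{lemma}
  \label{lem:inverse}
  With $x := w$ and $y := q/w$, we have $\xi = \sum_{m \ne n} N_{m,n}\, x^m y^n$.
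\end{lemma}

\begin{proof}
  The residue of $W_\phi^{\,l}\, \partial W_\phi$ is $1$ for $l = -1$ and $0$ for all other integers
  $l$. So the coefficient of $w^k$ in $\xi$, for $k \ne 0$, is
  \[
    \Res\bigl(z\, W_\phi^{-k-1}\, \partial W_\phi\bigr) = \frac1k \Res W_\phi^{-k}.
  \]
  Together with Corollary~\ref{cor:residue}, this settles the positive powers of $w$. There is no
  constant term, as $\xi$ is odd.

  For $k \ge 1$, we have
  \[
    W_\phi^k + q^k W_\psi^{-k} = \cF_\phi^{-k} \bigl(Y^k + (q\cF/Y)^k\bigr).
  \]
  The expression in brackets is a polynomial in $Y + q\cF/Y$ and $q\cF$. So the right hand side lies
  in $\cL_+$ and has no residue. The coefficient of $w^{-k}$ in $\xi$ is therefore
  \[
    -\frac1k \Res W_\phi^k = \frac{q^k}{k} \Res W_\psi^{-k} = \sum_{n \ge 0} N_{n,n+k}\, q^{n+k},
  \]
  as claimed.
\end{proof}

For any power series $S = \sum S_{m,n}\, x^m y^n$, we have
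\begin{multline}
  \label{eq:squares}
  (\theta_x^2 S)(\theta_y^2 S) - (\theta_x\theta_y S)^2 \\
  = \frac12 \sum_{m,n,m',n'} (mn' - m'n)^2\, S_{m,n}\, S_{m',n'}\, x^{m+m'} y^{n+n'}.
\end{multline}

\begin{proof}[Proof of Theorem~\ref{thm:ma}]
  The first sentence of the Theorem is contained in Lemma~\ref{lem:universal} and
  Corollary~\ref{cor:residue}. Setting $q = 0$ in Lemma~\ref{lem:inverse} shows that
  $\sum_m N_{m,0}\, x^m$ is the inverse of $G_\phi$. The other boundary series follows by symmetry.

  On $R[w, w^{-1}][[q]]$, consider the derivation $\theta := w\, \partial/\partial w$ at fixed $q$ and
  the derivation $\delta := q\, \partial/\partial q$ at fixed $w$. Thus
  $\theta = \theta_x - \theta_y$ and $\delta = \theta_y$. By Lemma~\ref{lem:inverse}, we have
  $\xi = \theta S$. Set $a := \delta\xi$ and $b := \theta\xi$. Then $b$ is a unit and
  $\theta a = \delta b$. The chain rule gives
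  \[
    \partial = \frac1b\, \theta, \qquad D = \delta - \frac ab\, \theta, \qquad
    \partial \log W_\phi = \frac1b, \qquad D \log W_\phi = -\frac ab.
  \]
  It follows that
  \[
    b\, D^2 \log W_\phi = -\delta a + \theta\Bigl(\frac{a^2}{b}\Bigr), \qquad
    b\, \partial^2 \log W_\phi = \theta\Bigl(\frac1b\Bigr).
  \]
  As $\delta a = \theta \delta^2 S$, Proposition~\ref{prop:wave} takes the form
  \[
    \theta\Bigl(\delta^2 S - \frac{a^2 - T}{b}\Bigr) = 0.
  \]
  The expression in brackets is odd in $w$, so it vanishes. After multiplying by $b$, we get
  \[
    (\delta^2 S)(\theta^2 S) - (\theta\delta S)^2 = -T.
  \]
  The passage from $(\theta, \delta)$ to $(\theta_x, \theta_y)$ has determinant one, and $q = xy$.
  This proves~\eqref{eq:ma}.

  It remains to show the uniqueness. Let $S$ be any odd series with the given boundary values, so
  that $S = x - y + \cdots$. Let $i, j \ge 1$ and $i + j = 2n \ge 4$. By~\eqref{eq:squares}, the
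  coefficient of $x^i y^j$ on the left hand side of~\eqref{eq:ma} is
  \begin{equation}
    \label{eq:goursat}
    j^2 S_{i-1,j} - i^2 S_{i,j-1} + \cdots,
  \end{equation}
  where the dots involve only coefficients of $S$ of total degree less than $2n-1$. The vanishing
  of~\eqref{eq:goursat} for $j = 1, \dots, n-1$ determines $S_{2n-2,1}, \dots, S_{n,n-1}$ successively
  from $S_{2n-1,0}$. Its vanishing for $i = 1, \dots, n-1$ determines the other coefficients of degree
  $2n-1$ from $S_{0,2n-1}$. The uniqueness follows by induction on $n$.
\end{proof}

The one equation of each degree that is not needed for the uniqueness, the one with $i = j = n$,
computes $(\phi\psi)[\Kummer n A]$.

\begin{example}
  \label{ex:ch}
  Let $\psi = 1$ and $F_\phi = 1 + \alpha z^{2m}$ with $m \ge 1$ and $\alpha^2 = 0$. On a generalised
  Kummer variety, this is the class $\phi = 1 + \frac12 (-1)^m (2m)!\, \alpha \ch_{2m}$. The dots
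  in~\eqref{eq:goursat} vanish, and we find
  \[
    S = x - y + \frac{\alpha}{2m+1} \sum_{j=0}^{m} \binom{2m+1}{j}^{2} x^{2m+1-j} y^j.
  \]
  By Lemma~\ref{lem:kummer}, for odd $k$ with $3 \le k \le n$,
  \[
    \int_{E_k} \ch_{2n-k-1}(\Kummer n A) = (-1)^{n-1}\, \frac{2k\, n^4\, (2n-k)!}{n!^2\, (n-k)!^2}.
  \]
  The same Lemma gives $\ch_{2n-2}[\Kummer n A] = (-1)^{n-1} (2n)!/(n-1)!^4$ for $n \ge 2$. This is
  the formula for the Milnor genus that is proven in~\cite{osv}.
\end{example}

\section{The generalised Kummer varieties}

We finally specialise to $\psi = 1$ and read the equation~\eqref{eq:ma} in the opposite direction,
from the diagonal towards the boundary. For odd $k \ge 1$, set
\[
  V_{k,n} := \frac{N_{n,n-k}}{k} \quad \text{for $n \ge k$}, \qquad
  V_{k,n} := 0 \quad \text{for $n < k$}.
\]

\begin{proposition}
  \label{prop:recursion}
  We have $V_{1,n} = \phi[\Kummer n A]/n^3$. For odd $k \ge 3$ and all $n \ge 1$,
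  \begin{equation}
    \label{eq:recursion}
    n^2\, V_{k,n} = \frac12 \sum_{\substack{k' + k'' = k-1 \\ n' + n'' = n}}
    (k'n'' - k''n')^2\, V_{k',n'}\, V_{k'',n''},
  \end{equation}
  where $k'$ and $k''$ are odd and positive. Consequently,
  \begin{equation}
    \label{eq:closed}
    V_{2j+1,n} = \sum_{n_0 + \dots + n_j = n} \omega(n_0, \dots, n_j)
    \prod_{i=0}^{j} \frac{\phi[\Kummer{n_i}A]}{n_i^3}.
  \end{equation}
\end{proposition}

\begin{proof}
  The first claim is Lemma~\ref{lem:kummer}. As $\psi = 1$, we have $W_\psi = Y$. The residue of
  $Y^{-k}$ is $1$ for $k = 1$ and $0$ for $k \ge 2$. So Corollary~\ref{cor:residue} shows that
  \[
    S = -y + \sum_{k,n} V_{k,n}\, x^n y^{n-k}.
  \]
  Let $k \ge 3$ and $n \ge k-1$. The coefficient of $x^n y^{n-k+1}$ on the right hand side
  of~\eqref{eq:ma} is zero. We compute it on the left hand side by~\eqref{eq:squares}. The terms that
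  involve $-y$ contribute $-n^2 V_{k,n}$. The other terms give the right hand side
  of~\eqref{eq:recursion}. For $n < k-1$, both sides of~\eqref{eq:recursion} vanish term by term.

  For $k = 2j+1$ and $k' = 2r+1$, we have $(k'n'' - k''n')/n = 2r + 1 - 2jn'/n$.
  Thus~\eqref{eq:closed} follows from the definition of $\omega$ by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
  By Lemma~\ref{lem:kummer},
  \[
    (-1)^j \int_{E_{2j+1}} \phi(\Kummer n A) = (2j+1)\, n^4\, V_{2j+1,n}.
  \]
  Genera are multiplicative on products. So~\eqref{eq:closed} proves the Theorem when $P$ is a
  multiplicative class. Every polynomial in the Chern classes is a linear combination of the
  coefficients of the universal multiplicative class, and the general case follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:signs}]
  We first show that $\omega(m+1, 1, \dots, 1)$, with $j$ entries equal to one, is positive. The
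  assumption $n \ge 2j+1$ means that $j \le m$. In the definition of $\omega$, consider the summand
  with $r = j-1$. The number that is squared in it is
  \[
    2j - 1 - 2j\, \frac{m+j}{m+j+1} = \frac{j-m-1}{m+j+1} \ne 0.
  \]
  So the claim follows by induction on $j$, for fixed $m$. Hence the sum in
  Theorem~\ref{thm:strata} contains $P[\Kummer{m+1}A]$ with a positive coefficient, and all other
  coefficients are non-negative.

  For~(1), take $P = c_{2m}$. The Euler number of $\Kummer l A$ is $l^3 \sigma(l) > 0$
  (\cite{goettsche}), and Euler numbers are multiplicative.

  For~(2), we use that every monomial of top degree in $\ch_2, \ch_4, \dots$ has a non-zero value of
  sign $(-1)^{l-1}$ on $\Kummer l A$ (\cite{osv}). The Chern character is additive. So on a product of
  generalised Kummer varieties of total dimension $2m$, every such monomial is zero or has the sign
  $(-1)^m$. Finally, $j + m = n - 1$.

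  For~(3), note that a Chern number of a product is a sum of products of Chern numbers of the
  factors, by the Whitney formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
  By Theorem~\ref{thm:ma}, the coefficient of $x^k$ in the inverse of $z/F_\phi(z)$ is $N_{k,0}$. This
  is zero for even $k$ and equals $k V_{k,k}$ for odd $k$. Now use~\eqref{eq:closed}.
\end{proof}

\begin{example}
  For the total Chern class, we have $V_{1,n} = \sigma(n)$. The recursion~\eqref{eq:recursion} gives
  \[
    \sum_n 3V_{3,n}\, q^n = q^3 + 3q^4 + 9q^5 + \cdots, \qquad
    \sum_n 5V_{5,n}\, q^n = 2q^5 + 10q^6 + \cdots.
  \]
  By Corollary~\ref{cor:log}, the leading coefficients $(2j+1)V_{2j+1,2j+1}$ are the Catalan numbers.
  This agrees with the formula for the affine plane in~\cite{boissiere}.
\end{example}

\begin{remark}
  As the $N_{m,n}$ are universal, the sign rule carries over to other surfaces. Let $X$ be a smooth
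  projective surface with Euler number $e(X) \ge 0$, and let $n \ge 2j+1$. Let
  $\Xi \subset \Hilb n X$ be the closure of the locus of subschemes that have multiplicity $2j+1$ at a
  given point and are reduced elsewhere. For the total Chern class and $\psi = 1$, the series
  $Z_X = \prod_{l \ge 1} (1 - q^l)^{-e(X)}$ (\cite{goettsche}) has non-negative coefficients. By
  \eqref{eq:def} and the positivity of $V_{2j+1,l}$ for $l \ge 2j+1$, it follows that
  \[
    (-1)^j \int_\Xi c_{2(n-1-j)}(\Hilb n X) > 0.
  \]
\end{remark}

\end{document}
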